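\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\mean}{\mathrm{MEAN}}

\title{Proportional Makespan Approximation with Bounded Envy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fair scheduling with payments on unrelated machines. Feldman, Garg, Narayan and Ponitka proved that a proportional mechanism can approximate the optimal makespan within $3/2$, and that this ratio is tight. We show that the same ratio is attained by a proportional mechanism whose allocation is also $1/3$-envy-freeable. More generally, for every $\alpha\in(0,1)$, the best ratio of a proportional mechanism with an $\alpha$-envy-freeable allocation is exactly $\max\{3/2,\,1/(1-\alpha)\}$. For $\alpha\ge 1/2$, a single payment vector gives both properties at this ratio. For $\alpha\le 1/3$, we prove that a single payment vector cannot do so. Finally, we give a polynomial-time proportional mechanism with ratio $2.18$, improving the previous ratio of $3$.
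\end{abstract}

\section{Introduction}

A set of $n$ indivisible jobs is to be scheduled on $m$ machines, where job $j$ costs $c_{i,j}$ on machine $i$. The \emph{makespan} of a schedule is the largest total cost of a machine. Lenstra, Shmoys and Tardos~\cite{LST} gave a polynomial-time $2$-approximation for minimizing it.

When the machines are agents who are paid for their work, the outcome should also be fair. It is \emph{envy-free} if no machine prefers the jobs and payment of another machine to its own. It is \emph{proportional} if every machine likes its own jobs and payment at least as much as the average over all machines. These requirements have very different effects on the makespan. Cohen, Feldman, Fiat, Kaplan and Olonetsky~\cite{CFFKO} showed that envy-freeness can increase it by a factor of $\Omega(\log m/\log\log m)$. Feldman, Garg, Narayan and Ponitka~\cite{FGNP} showed that the factor for proportionality is exactly $3/2$.

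Proportionality constrains only an average, so it allows a machine to envy particular other machines a great deal. A way to limit this is $\alpha$-envy-freeness~\cite{FGNP}, in which a machine multiplies its own cost by $\alpha<1$ before making each comparison. This leads to our main question:

\begin{center}
How much protection against envy can be added to the $3/2$-approximation,\\
and how fast must the ratio grow when more is required?
\end{center}

\subsection{Our Results}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Proportional and \dots} & \textbf{Previous} & \textbf{Upper Bound} & \textbf{Lower Bound}\\ \hline
$\alpha$-envy-freeable & $O(\log m)$ \cite{CFFKO} & $\max\{\frac32,\frac1{1-\alpha}\}$ & $\max\{\frac32,\frac1{1-\alpha}\}$\\[2pt]
$\alpha$-envy-free, $\alpha\ge 1/2$ & $O(\log m)$ \cite{CFFKO} & $\frac1{1-\alpha}$ & $\frac1{1-\alpha}$\\[2pt]
$\alpha$-envy-free, $\alpha<1/2$ & $O(\log m)$ \cite{CFFKO} & $2$ & $\max\{\frac32+\frac{\alpha^2}{240},\frac1{1-\alpha}\}$\\[2pt]
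polynomial time & $3$ \cite{FGNP} & $2.18$ & $\frac32$ \cite{FGNP}\\[2pt] \hline
\end{tabular}
\caption{Makespan ratios of proportional mechanisms. Lower bounds are for the worst case over $m$ and $n$.}
\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} summarizes the results. An allocation is $\alpha$-envy-freeable if some payments make it $\alpha$-envy-free. Our first theorem gives the exact trade-off for every $\alpha$.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$, there is a proportional mechanism whose allocation is $\alpha$-envy-freeable and gives a $\max\{3/2,\,1/(1-\alpha)\}$-approximation to the optimal makespan. No smaller ratio is possible.
\end{theorem}

The case $\alpha=1/3$ strengthens the main theorem of~\cite{FGNP} with no loss in the ratio, and $1/3$ is the largest value for which this can be done. In Theorem~\ref{thm:main}, the two fairness properties may use different payments. For $\alpha\ge1/2$ they can use the same ones.

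\begin{theorem}\label{thm:common}
For every $\alpha\in[1/2,1)$, there is a mechanism that is both proportional and $\alpha$-envy-free and gives a $1/(1-\alpha)$-approximation to the optimal makespan.
\end{theorem}

It is asked in~\cite{FGNP} whether approximate envy-freeness allows a constant ratio. Theorem~\ref{thm:common} shows that it does, even when exact proportionality is imposed as well. One would like the ratio of Theorem~\ref{thm:main} to hold with common payments for all $\alpha$. The second part of the next theorem shows that this is false for every $\alpha\le1/3$.

\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,1]$.
\begin{enumerate}[(a)]
\item If $(1-\alpha)\beta<1$, then no $\alpha$-envy-free mechanism gives a $\beta$-approximation. This holds even for $\alpha$-envy-freeness up to one job.
\item No mechanism that is both proportional and $\alpha$-envy-free has a ratio below $3/2+\alpha^2/240$.
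\end{enumerate}
\end{theorem}

Part (a) does not assume proportionality. Hence, for $\alpha\ge1/3$, requiring an $\alpha$-envy-freeable allocation to be proportionable costs nothing in the worst case. With $\alpha=1$, part (a) also rules out a constant ratio for envy-freeness up to one job, another question raised in~\cite{FGNP}.

Like the $3/2$-approximation of~\cite{FGNP}, Theorems~\ref{thm:main} and~\ref{thm:common} are existence results that start from an optimal schedule. The polynomial-time proportional mechanism of~\cite{FGNP} has ratio $3$, which we also improve.

\begin{theorem}\label{thm:poly}
There is a deterministic polynomial-time proportional mechanism that gives a $2.18$-approximation to the optimal makespan.
\end{theorem}

\subsection{Our Techniques}

Theorems~\ref{thm:main} and~\ref{thm:common} come from an ascending auction. Each machine quotes a price for each job, equal to its cost plus a toll. Jobs go to the lowest quote, and overloaded machines raise their tolls. We cap the quote of each machine for its own bundle in a fixed optimal schedule, which makes the auction terminate.

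At the end, a machine that has raised its tolls is within one job of being overloaded. It therefore collects a substantial surplus, and both fairness properties follow from lower bounds on this surplus. Approximate envy-freeness needs the surplus to be large compared with the machine's best ratio of price to cost. Proportionality needs it to cover the machine's profit on an average job.

The difficulty is that a machine may reject a large job and keep only tiny ones, and then linear tolls collect almost nothing. For Theorem~\ref{thm:common} we use concave tolls, so that the jobs that remain pay at least as much as any single job could. At ratio $3/2$ there is too little room for this. There we pair the machines along an anti-diagonal, as in~\cite{FGNP}, give each machine a special offer for its partner's job, and finish with at most one swap in each pair.

For Theorem~\ref{thm:poly} we pair the machines \emph{before} rounding the linear relaxation. In each pair, one machine takes a little extra load and the other accepts slightly larger jobs. The losses from fairness and from rounding then no longer multiply.

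\subsection{Related Works}

\paragraph{Fair Makespan Approximation.}
The closest work is~\cite{FGNP}. We use its characterization of proportionable allocations, its averaging over anti-diagonals, and its lower bound of $3/2$. That paper also obtains ratio $1/(1-\alpha)$ under a weaker requirement, in which each machine compares itself only with its predecessor in a fixed cyclic order. Envy-free makespan approximation was introduced by Hartline et al.~\cite{HIMSZ}. Cohen et al.~\cite{CFFKO} gave an $O(\log m)$-approximation and showed that envy-freeness costs nothing for divisible jobs. Our proof of Theorem~\ref{thm:lower}(a) follows their idea of shifting bundles along a chain of machines. Recent work without payments considers interval scheduling~\cite{BSV} and eligibility constraints~\cite{BMS}.

\paragraph{Auctions and Rounding.}
Ascending auctions with small increments go back to Kelso and Crawford~\cite{KC} and Bertsekas~\cite{Ber}. Balancing loads or spending up to one item appears in the scheduling algorithm of Gairing, Monien and Woclaw~\cite{GMW} and in the market algorithm of Barman, Krishnamurthy and Vaish~\cite{BKV}. Theorem~\ref{thm:poly} uses the rounding of Shmoys and Tardos~\cite{ST}.

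\section{Preliminaries}

\subsection{Job Scheduling}

An instance is a matrix $c\in\mathbb R_{\ge0}^{m\times n}$, and $c_i(S)=\sum_{j\in S}c_{i,j}$. We also call $c_{i,j}$ the \emph{size} of $j$ on $i$. A mechanism maps each instance to an allocation $A=(A_1,\dots,A_m)$ of all jobs and to payments $p\in\mathbb R^m$. The \emph{load} of machine $i$ is $L_i=c_i(A_i)$. The mechanism gives a $\beta$-approximation if $\max_iL_i\le\beta\cdot\opt$ on every instance, where $\opt$ is the minimum makespan. We write $\mean=\frac1m\sum_ic_i([n])$.

\subsection{Fairness Notions}

\begin{definition}
An outcome $(A,p)$ is
\begin{itemize}
\item \emph{proportional} if $L_k-p_k\le\frac1m\sum_i\bigl(c_k(A_i)-p_i\bigr)$ for all $k$;
\item \emph{$\alpha$-envy-free} if $\alpha L_k-p_k\le c_k(A_i)-p_i$ for all $k,i$;
\item \emph{$\alpha$-envy-free up to one job} if, for all $k,i$ with $A_k\ne\emptyset$, some $j\in A_k$ satisfies $\alpha c_k(A_k\setminus\{j\})-p_k\le c_k(A_i)-p_i$.
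\end{itemize}
An allocation is \emph{proportionable}, or \emph{$\alpha$-envy-freeable}, if some payments give the corresponding property. A mechanism has a property if all its outcomes have it.
\end{definition}

The first two notions are those of~\cite{FGNP}. Note that $\alpha$-envy-freeness implies $\alpha'$-envy-freeness for $\alpha'<\alpha$. We use two facts from that paper.

\begin{lemma}[\cite{FGNP}]\label{lem:mean}
An allocation is proportionable if and only if $\sum_iL_i\le\mean$. In that case the payments $p_i=L_i-c_i([n])/m$ make it proportional.
\end{lemma}

\begin{lemma}[\cite{FGNP}]\label{lem:anti}
For every $m\times m$ matrix $d$, one of the $m$ involutions $\rho(i)=k-i \pmod m$ satisfies $\sum_id_{i,\rho(i)}\le\frac1m\sum_{i,j}d_{i,j}$.
\end{lemma}

The second lemma holds because these involutions cover each entry exactly once.

If $\opt=0$, an optimal allocation with zero payments is envy-free and proportional. Otherwise, for Theorems~\ref{thm:main} and~\ref{thm:common}, we scale the costs so that $\opt=1$ and merge each bundle of an optimal allocation into one job, possibly of zero cost. This gives a \emph{reduced instance}, with $m$ jobs and $c_{i,i}\le1$ for all $i$. An outcome for it is an outcome for the original instance with the same costs. Job $i$ is the \emph{home job} of machine $i$, and all other jobs are \emph{foreign} to $i$. For $\alpha<1$ we set
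\[
T=\frac1{1-\alpha},\qquad \tau=T-1=\alpha T .
\]

\section{An Ascending Auction}\label{sec:auction}

Fix a reduced instance. An auction is specified by a price cap $K$, a range $[0,\bar v)$ of \emph{levels}, and two kinds of data. For every machine $i$ and job $j$ there is a nondecreasing \emph{quote} $q_{i,j}:[0,\bar v)\to\mathbb R_{\ge0}$, with $q_{i,i}\le K$. For every machine $i$ and level $v$ there is a family $\mathcal O_i(v)$ of \emph{overloaded} job sets. We require the following.
\begin{itemize}
\item $\mathcal O_i(v)$ is closed under supersets, does not contain $\{i\}$, and satisfies $\mathcal O_i(v)\subseteq\mathcal O_i(v')$ for $v'\le v$.
\item There is $v^*\in[0,\bar v)$ such that, for $v\ge v^*$, every set in $\mathcal O_i(v)$ contains a job $j$ with $q_{i,j}(v)>K$.
\end{itemize}

\begin{lemma}\label{lem:auction}
There are an allocation $A$, levels $v_i\in[0,v^*]$ and prices $\pi_j\le K$ such that for every machine $i$:
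\begin{enumerate}[(a)]
\item $\pi_j\le q_{i,j}(v)$ for all jobs $j$ and all $v>v_i$;
\item for $j\in A_i$, we have $\pi_j\ge q_{i,j}(v)$ for $v=0$ and for all $v<v_i$;
\item $A_i\notin\mathcal O_i(v)$ for all $v>v_i$;
\item if $v_i>0$, there is a job $j$, called the \emph{witness} of $i$, such that for all $v<v_i$ we have $A_i\cup\{j\}\in\mathcal O_i(v)$ and $q_{i,j}(v)\le K$, with strict inequality if $j=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\delta<\bar v-v^*$. Throughout, let $\pi_j=\min_kq_{k,j}(v_k)$, which is at most $K$. Start with all levels equal to $0$ and each job on a machine with the lowest quote. While some machine $i$ has $A_i\in\mathcal O_i(v_i)$, let it take the following step.
\begin{quote}
If some $j\in A_i$ has $q_{i,j}(v_i)>\pi_j$, move $j$ to a machine with the lowest quote. Otherwise, increase $v_i$ by $\delta$.
\end{quote}
A machine raises its level only when all its jobs have quotes at most $K$, hence only from a level below $v^*$. Between consecutive raises each job moves at most once. So the process terminates, and at the end no machine is overloaded.

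Prices never decrease. Every $j\in A_i$ satisfies
\begin{equation}\label{eq:inv}
q_{i,j}(\max\{v_i-\delta,0\})\le\pi_j ,
\end{equation}
because this holds when $j$ arrives at $i$ and immediately after each raise of $v_i$.

Suppose that $v_i>0$ at the end, and consider the last step taken by $i$. After it, $i$ only gains jobs. If the step was a raise, then $A_i\in\mathcal O_i(v_i-\delta)$, and we let $j$ be a foreign job that $i$ held at that time. If the step removed a job $j$, then $A_i\cup\{j\}\in\mathcal O_i(v_i)\subseteq\mathcal O_i(v_i-\delta)$. In both cases $q_{i,j}(v_i-\delta)\le K$ by~\eqref{eq:inv}. If $j=i$, the step was a removal, and at that time $q_{i,i}(v_i-\delta)\le\pi_i<q_{i,i}(v_i)\le K$.

Now let $\delta\to0$ along a sequence on which the allocation and these jobs $j$ are constant, and the levels and prices converge. By monotonicity of the quotes and of the families $\mathcal O_i$, the limit satisfies (a)--(d).
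\end{proof}

Given prices, the \emph{toll} of a job $j\in A_i$ is $\pi_j-c_{i,j}$. We write $P_i=\sum_{j\in A_i}\pi_j$, and call $Y_i=P_i-L_i$ the \emph{surplus} of $i$. A large enough surplus certifies approximate envy-freeness.

\begin{lemma}\label{lem:cert}
Let $A$ be an allocation with all loads at most $T$. Suppose that prices $\pi_j$ and numbers $W_i\ge1/\alpha$ satisfy $\pi_j\le W_ic_{i,j}$ and $Y_i\ge\tau W_i-T$ for all $i,j$. Then $A$ is $\alpha$-envy-freeable.
\end{lemma}

\begin{proof}
Let $w_i=\alpha W_i\ge1$ and $p_i=\alpha L_i+\tau\ln w_i$. We have $\alpha Y_i\ge\tau(w_i-1)$ and $\tau-\alpha L_i\ge0$. Hence, for all $i,k$,
\[
c_k(A_i)\ge\frac{\alpha(L_i+Y_i)}{w_k}\ge\frac{\tau w_i-(\tau-\alpha L_i)}{w_k}
\ge\tau\Bigl(\frac{w_i}{w_k}-1\Bigr)+\alpha L_i\ge\tau\ln\frac{w_i}{w_k}+\alpha L_i .
\]
Thus $c_k(A_i)-p_i\ge-\tau\ln w_k=\alpha L_k-p_k$.
\end{proof}

\section{Proportional Mechanisms with Bounded Envy}

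\subsection{Separate Payments}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from the bound of $3/2$ in~\cite[Theorem~2]{FGNP} and from Theorem~\ref{thm:lower}(a). The upper bound for $\alpha\ge1/2$ follows from Theorem~\ref{thm:common}, and for $\alpha<1/3$ it follows from the case $\alpha=1/3$. So let $1/3\le\alpha\le1/2$, which means $1/2\le\tau\le1$. We construct an allocation of a reduced instance with makespan at most $T$.

\paragraph{Pairing.}
By Lemma~\ref{lem:anti}, choose an involution $\rho$ with
\begin{equation}\label{eq:rho}
\sum_ic_{i,\rho(i)}\le\mean .
\end{equation}
If a pair $a\ne b=\rho(a)$ has $c_{a,b}\le1$ and $c_{b,a}\le1$, exchange the names of jobs $a$ and $b$, and make $a$ and $b$ fixed points of $\rho$. This preserves~\eqref{eq:rho} and the bounds $c_{i,i}\le1$. Every remaining pair has $\max\{c_{a,b},c_{b,a}\}>1$.

\paragraph{The auction.}
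For a level $v\in[0,2\tau)$, define the continuous nondecreasing functions
\[
\sigma=\min\{v,\tau\},\qquad \varphi=\max\{v-\tau,0\},\qquad W=\frac T{\tau-\varphi},\qquad \gamma=\sigma+(W-1)\varphi .
\]
Note that $W-1\ge1/\tau\ge1$, that $W\ge1/\alpha$, and that $\gamma\ge W\varphi=\tau W-T$. The quote $q_{i,j}(v)$ is the smallest of the following offers that is available:
\begin{itemize}
\item the \emph{ordinary offer} $Wc_{i,j}$, which is always available;
\item the \emph{home offer} $c_{i,i}+\sigma$, available if $j=i$;
\item the \emph{partner offer} $c_{i,j}+\gamma$, available if $j=\rho(i)\ne i$ and either $v\le\tau$ or $c_{i,j}+\gamma\le2\tau$.
\end{itemize}
The quotes are nondecreasing and left-continuous. Let $K=T$, and call $S$ overloaded for $i$ if $c_i(S)>T$. Such a set contains a foreign job of size more than $\tau/m$. For $v$ close enough to $2\tau$, no partner offer is available and $W\tau/m>T$. So Lemma~\ref{lem:auction} applies.

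Write $\sigma_i,\varphi_i,W_i,\gamma_i$ for the values at $v_i$, and $f_i$ for the total size of the foreign jobs in $A_i$. By (c), $L_i\le T$. By (a), $\pi_j\le W_ic_{i,j}$ and $\pi_i\le c_{i,i}+\sigma_i$, and
\begin{equation}\label{eq:partner}
\pi_{\rho(i)}\le c_{i,\rho(i)}+\gamma_i\quad\text{unless }\ \rho(i)\neq i,\ \ v_i\ge\tau\ \text{ and }\ c_{i,\rho(i)}+\gamma_i\ge2\tau .
\end{equation}
Call $j\in A_i$ \emph{ordinary} if its toll is at least $(W_i-1)c_{i,j}$. By (b) and left-continuity, any other job in $A_i$ is either the home job with toll at least $\sigma_i$, or the partner's job with toll at least $\gamma_i$. In particular, all tolls are nonnegative.

\paragraph{Loads and surpluses.}
We claim that every machine satisfies
\begin{equation}\label{eq:window}
L_i\ge\sigma_i,\qquad f_i\ge\varphi_i,\qquad Y_i\ge\gamma_i .
\end{equation}
This is clear if $v_i=0$. Otherwise the witness is either the home job or has an available offer of at most $T$ at level $v_i$. Let $s$ be its size. For the home job, $s\le1$. For an ordinary offer, $s\le T/W_i=\tau-\varphi_i$. For a partner offer, $s\le T-\sigma_i$ if $v_i\le\tau$, and $s\le2\tau-\gamma_i\le\tau-\varphi_i$ if $v_i>\tau$.

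In every case $s\le T-\sigma_i$, so $L_i>T-s\ge\sigma_i$. For the second inequality we may assume $v_i>\tau$. If the witness is the home job, then $f_i>T-1=\tau>\varphi_i$. Otherwise $f_i>T-1-s\ge\varphi_i$.

For the third inequality, we are done if some job pays toll at least $\gamma_i$. So assume that all foreign jobs in $A_i$ are ordinary. If $A_i$ contains the home job with toll at least $\sigma_i$, then $Y_i\ge\sigma_i+(W_i-1)f_i\ge\gamma_i$. Otherwise all its jobs are ordinary, and $Y_i\ge(W_i-1)\sigma_i$. For $\varphi_i=0$ this is at least $\sigma_i=\gamma_i$. For $\varphi_i>0$ it equals $(W_i-1)\varphi_i+1+\varphi_i\ge\gamma_i$. This proves~\eqref{eq:window}.

\paragraph{The final swaps.}
We keep the prices and levels fixed. We will modify $A$, maintaining $L_i\le T$ and $Y_i\ge W_i\varphi_i$, so that every orbit $I$ of $\rho$ satisfies
\begin{equation}\label{eq:orbit}
\sum_{i\in I}Y_i\ge\sum_{i\in I}\bigl(\pi_{\rho(i)}-c_{i,\rho(i)}\bigr).
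\end{equation}
This suffices. Lemma~\ref{lem:cert} then shows that $A$ is $\alpha$-envy-freeable. Summing~\eqref{eq:orbit} gives $\sum_iL_i=\sum_j\pi_j-\sum_iY_i\le\sum_ic_{i,\rho(i)}\le\mean$, so Lemma~\ref{lem:mean} provides proportional payments.

Inequality~\eqref{eq:orbit} already holds unless the orbit contains a machine $b$ with
\begin{equation}\label{eq:short}
Y_b<\pi_a-y,\qquad\text{where } a=\rho(b)\text{ and } y=c_{b,a}.
\end{equation}
For such a machine, \eqref{eq:partner} and~\eqref{eq:window} give $a\ne b$, $v_b\ge\tau$ and $Y_b\ge\max\{\tau,2\tau-y\}$. Hence $y<T-\tau=1$, and therefore $z:=c_{a,b}>1$.

By~\eqref{eq:short}, machine $b$ does not hold job $a$, so all its foreign jobs are ordinary. Thus
\[
(W_b-1)f_b\le Y_b<\pi_a-y\le\pi_a(1-1/W_b)\le(W_b-1)\tau ,
\]
where the last step uses $\pi_a\le T\le\tau W_b$. So $f_b<\tau\le L_b$, which means that machine $b$ holds job $b$. Consequently all foreign jobs of machine $a$ are ordinary as well.

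Let $r=\pi_b-z$. Then $r\le\sigma_a$. Indeed, this is~\eqref{eq:partner} if $v_a<\tau$, and otherwise $r<T-1=\sigma_a$. Since $Y_b\ge2\tau-y$, inequality~\eqref{eq:orbit} follows whenever $Y_a\ge\pi_a-2\tau+r$. There are three cases.

\emph{Case 1: machine $a$ does not hold job $a$.} All its jobs are ordinary, so\[
Y_a\ge\sigma_a/\tau\ge1-2\tau+2\sigma_a\ge\pi_a-2\tau+r .
\]
The middle inequality is $(2\tau-1)(1-\sigma_a/\tau)\ge0$, and the last uses $\pi_a\le1+\sigma_a$.

\emph{Case 2: machine $a$ holds job $a$, and $f_a\ge r$.} Then $Y_a\ge(\pi_a-1)+f_a\ge\pi_a-2\tau+r$.

\emph{Case 3: machine $a$ holds job $a$, and $f_a<r$.} Swap jobs $a$ and $b$. The new loads are $z+f_a<\pi_b\le T$ and $y+f_b<1+\tau=T$. The new surpluses satisfy
\[
Y_b'\ge\pi_a-y>Y_b\ge W_b\varphi_b,\qquad Y_a'\ge r+(W_a-1)f_a\ge W_af_a\ge W_a\varphi_a .
\]
In particular $Y_a'+Y_b'\ge r+\pi_a-y$, which is~\eqref{eq:orbit}. The swap changes no other machine, so the orbits can be treated independently.
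\end{proof}

\subsection{Common Payments}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Consider a reduced instance. Now $\alpha\ge1/2$ and $\tau\ge1$. We will use the identity $\alpha/\tau=1-\alpha$ repeatedly.

\paragraph{The auction.}
For a level $v\in[0,1)$, let $x=\min\{\alpha,1-v\}$ and $W=1/x$. Let $K=1$ and
\[
q_{i,j}(v)=\min\{Wc_{i,j},\ c_{i,j}+v\}\quad(j\ne i),\qquad q_{i,i}(v)=\min\{Wc_{i,i},\ c_{i,i}+v,\ 1\}.
\]
Observe that $\min\{Ws,s+v\}\le1$ if and only if $s\le1-v$. Let $R_i(S)$ be the size of $S$ on $i$ after removing a largest job, with $R_i(\emptyset)=0$. Call $S$ overloaded for $i$ at level $v$ if
\[
c_i(S)>T,\qquad\text{or}\qquad v<1-\alpha\ \text{ and }\ R_i(S)>\tau .
\]
Lemma~\ref{lem:auction} applies with $v^*=\max\{1-\alpha,1-\tau/m\}$. The quotes are continuous, so $\pi_j=q_{i,j}(v_i)$ for $j\in A_i$. Writing $x_k$ for the value of $x$ at $v_k$, we also have
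\begin{equation}\label{eq:lowercost}
c_{k,j}\ge\pi_j-v_k\qquad\text{and}\qquad c_{k,j}\ge x_k\pi_j\qquad\text{for all }k,j .
\end{equation}

Fix a machine $i$, and omit its index from $v,x,W,L,P$. Let a largest job of $A_i$ have size $h$ and price $\pi^*$, both zero if $A_i=\emptyset$. Then $h\le\pi^*\le1$. The other jobs of $A_i$ have total size $R=L-h$ and total price $Q=P-\pi^*$. Only the home job can have size more than $1-v$, and in that case it is the largest job and has price $1$.

By (c), $L\le T$, and $R\le\tau$ if $v<1-\alpha$. By (d), the witness has size at most $1-v$. For sets of jobs of size at most $1$, either kind of overload implies $R_i(S)>\tau$. Adding a job of size $s$ increases $R$ by $\min\{h,s\}$. Therefore
\begin{align}
v>0\quad&\Longrightarrow\quad R+\min\{h,1-v\}>\tau,\ \text{ and in particular } L>\tau; \label{eq:w1}\\
v>1-\alpha\quad&\Longrightarrow\quad L>T-(1-v)=\tau+v. \label{eq:w2}
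\end{align}

\paragraph{The payments.}
Let $u_k=0$ if $v_k=0$, and $u_k=\alpha+v_k+\tau\ln(\alpha/x_k)$ otherwise. Set
\[
p_k=\max\{L_k+v_k,\ \alpha L_k+u_k\}.
\]
If $v_k\le1-\alpha$, the first term attains the maximum, because $v_k>0$ implies $(1-\alpha)L_k\ge\alpha$ by~\eqref{eq:w1}. We will prove that every machine $i$ satisfies
\begin{equation}\label{eq:goal}
p_i\le P_i\qquad\text{and}\qquad p_i\le c_k(A_i)+u_k\ \text{ for all }k .
\end{equation}
The second inequality gives $c_k(A_i)-p_i\ge-u_k\ge\alpha L_k-p_k$, which is $\alpha$-envy-freeness. The first gives proportionality: there are $m$ jobs, so by~\eqref{eq:lowercost},
\[
\frac1m\sum_i\bigl(c_k(A_i)-p_i\bigr)\ge\frac1m\sum_j(c_{k,j}-\pi_j)\ge-v_k\ge L_k-p_k .
\]
If $v_k=0$, then $c_k(A_i)\ge P_i$, and the second inequality in~\eqref{eq:goal} follows from the first. So we only consider $v_k>0$.

For $t\ge0$, define $G(t)=\inf_{0<\xi\le\alpha}\bigl(\xi t+\tau\ln(\alpha/\xi)\bigr)$. This function is nondecreasing and $\alpha$-Lipschitz, and $G(t)\le\alpha t$. The inequality $\ln s\le s-1$ gives
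\begin{equation}\label{eq:G}
G(t)=\alpha t\quad\text{if }\alpha t\le\tau,\qquad\qquad G(t)\ge\tau+\tau\ln(\alpha t/\tau)\quad\text{for all }t>0 .
\end{equation}

\paragraph{Case 1: $v<1-\alpha$.}
Here $p_i=L+v$, and a job of size $s\le1-v$ pays toll $\min\{s/\tau,v\}$. Let $Z=Q-R$ be the total toll of the jobs other than the largest. If $v>0$, then~\eqref{eq:w1} gives $R>\tau-(1-v)\ge\tau v$. So $Z\ge\min\{R/\tau,v\}=v$, and $p_i\le P$. For $v=0$ this bound is immediate.

Next we show that
\begin{equation}\label{eq:two}
Z+1-R/\tau\ge2v .
\end{equation}
If none of the jobs counted in $Z$ pays $v$, the left side equals $1\ge2v$. If at least two pay $v$, use $R\le\tau$. If exactly one pays $v$, and its size is $s\le1-v$, the left side equals $v+1-s/\tau\ge2v$.

Multiplying~\eqref{eq:two} by $\alpha\ge1/2$ and adding $\alpha R$ gives $\alpha Q+\alpha\ge R+v$. Also $\alpha Q\le R\le\tau$. Apply the first bound of~\eqref{eq:lowercost} to the largest job and the second bound to the others. By~\eqref{eq:G},
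\[
c_k(A_i)+u_k\ge\pi^*-v_k+x_kQ+u_k\ge h+\alpha+G(Q)=h+\alpha+\alpha Q\ge L+v .
\]

\paragraph{Case 2: $v\ge1-\alpha$.}
Here $x=1-v$, and a job of size $s$ in $A_i$ has price $W\min\{s,x\}$. Thus $P=WR+W\min\{h,x\}$. This gives $P\ge\tau W$ by~\eqref{eq:w1}, and $P\ge W(L-1)+1$ since $h\le1\le W$. Put $w=\alpha W\ge1$ and $d=\max\{0,\tau-(P-1)/W\}$. Then
\[
0\le d\le x,\qquad P-1\ge W(\tau-d),\qquad L\le T-d .
\]
We claim that
\begin{equation}\label{eq:pbound}
p_i\le1+\alpha+G(P-1).
\end{equation}

For the first term of $p_i$, the Lipschitz bound and~\eqref{eq:G} give $G(P-1)\ge\tau+\tau\ln w-wd$. Using $(w-1)d\le(w-1)x=\alpha-x$, we get
\[
1+\alpha+G(P-1)-(L+v)\ge\alpha+\tau\ln w-(w-1)d-(1-x)\ge\tau\ln w-(1-2x).
\]
This is nonnegative, since $\ln w\ge1-1/w=1-x/\alpha\ge1-2x$.

For the second term, note that $d/\tau\le1-\alpha\le1/2$, and that $\ln(1-s)\ge-3s/2$ on $[0,1/2]$. So~\eqref{eq:G} gives $G(P-1)\ge\tau+\tau\ln w-3d/2$. Since $\alpha L\le\tau-\alpha d$,
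\[
1+\alpha+G(P-1)-(\alpha L+u_i)\ge x+\alpha d-3d/2\ge0 .
\]
This proves~\eqref{eq:pbound}. In particular $p_i\le1+\alpha P\le P$, because $P\ge\tau W\ge T$.

Suppose that $v_k\ge1-\alpha$, or that $A_i$ contains a job of price $1$. In either case~\eqref{eq:lowercost} gives $c_k(A_i)+v_k\ge1+x_k(P-1)$. Hence $c_k(A_i)+u_k\ge1+\alpha+G(P-1)\ge p_i$.

Otherwise $x_k=\alpha$ and $P=WL$, so $c_k(A_i)+u_k\ge wL+\alpha$. Since $L>\tau\ge1$,
\[
v-\alpha\le\alpha-x=\alpha(1-1/w)\le(w-1)L ,
\]
and so $L+v\le wL+\alpha$. If $v=1-\alpha$, then $p_i=L+v$ and we are done. If $v>1-\alpha$, then~\eqref{eq:w2} gives $(1-\alpha)L\ge\alpha+(1-\alpha)v\ge v$. Together with $\tau\ln w\le(w-1)L$, this yields $\alpha L+u_i\le wL+\alpha$. This completes the proof of~\eqref{eq:goal}.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We may assume $\beta\ge1$. Choose an integer $N$ with $\eta:=1-(1-\alpha)\beta-2/N>0$. Let $M=\beta N^2$, and choose an integer $D$ with $D\eta>(\beta+1)M+1$. The machines are the nodes of a complete rooted tree of depth $D$ in which every internal node has more than $DM$ children. Each machine owns $N$ jobs. A job costs $1/N$ on its owner, $1/N^2$ on every proper ancestor of its owner, and $\beta+1$ elsewhere. Thus $\opt\le1$.

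Suppose that $(A,p)$ has makespan at most $\beta$ and is $\alpha$-envy-free up to one job. Every job lies on its owner or on an ancestor of its owner, and every machine holds at most $M$ jobs. Call a machine \emph{intact} if it holds all the jobs it owns. The root is intact. Every internal node has an intact child, because this node and its ancestors hold at most $DM$ jobs in total. So there is a path of intact machines from the root $r$ to a leaf $\ell$.

Put $u_i=p_i-\alpha L_i$. Removing one job lowers a load by at most $1/N$, so for every intact $k$ and every $i$,
\begin{equation}\label{eq:chain}
u_k+1/N\ge u_i+\alpha L_i-c_k(A_i).
\end{equation}
If $k$ is the parent of $i$ on the path, then $c_k(A_i)=L_i-1+1/N$, and~\eqref{eq:chain} gives $u_k\ge u_i+\eta$. Hence $u_r-u_\ell\ge D\eta$. On the other hand, \eqref{eq:chain} with $k=\ell$ and $i=r$ gives $u_r-u_\ell\le(\beta+1)M+1$. This contradicts the choice of $D$.
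\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $m=n=\lfloor4/\alpha\rfloor+1$, $s=\alpha/12$ and $\eta=s/(4m)$. Then $\eta\ge\alpha^2/240$. Consider the following matrix, in which the last row and the last column each stand for $m-2$ identical copies:
\[
\begin{pmatrix}
1&3/2-s&3/2+\eta\\
1/2+\eta&1&3/2+\eta\\
1/2+\eta&1/2+\eta&1
\end{pmatrix}.
\]
Here $\opt\le1$. Suppose that $(A,p)$ is proportional and $\alpha$-envy-free, with makespan below $3/2+\eta$. Jobs $3,\dots,m$ must go to machines $3,\dots,m$, one to each. These machines then have no room for jobs $1$ and $2$, which must go to machines $1$ and $2$, one to each.

The entries sum to $m^2-s+(4m-7)\eta<m^2$, so $\mean<m$. Giving job $1$ to machine $1$ has total cost $m$, which Lemma~\ref{lem:mean} forbids. So $A_1=\{2\}$, $A_2=\{1\}$, and the total cost is $m-s+\eta$.

Shift the payments so that $\sum_ip_i=0$, which affects neither fairness property. Proportionality says that $e_i:=p_i-L_i+c_i([n])/m\ge0$ for all $i$. Moreover, $\sum_ie_i=\mean-\sum_iL_i<s$. Since $L_1-L_2=c_1([n])-c_2([n])=1-s-\eta$,
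\[
p_1-p_2>(1-s-\eta)(1-1/m)-s\ge1-3s-1/m>1-\alpha/2 .
\]
But $\alpha$-envy-freeness for machine $2$ requires $p_1-p_2\le c_{2,2}-\alpha L_2<1-\alpha/2$, a contradiction.
\end{proof}

\section{Polynomial-Time Mechanisms}

We return to general instances, with rational costs. A \emph{fractional allocation} is a matrix $x\ge0$ with $\sum_ix_{i,j}=1$ for all $j$. Write $c_k(x_i)=\sum_jc_{k,j}x_{i,j}$.

\begin{lemma}[Shmoys and Tardos~\cite{ST}]\label{lem:ST}
Given a fractional allocation $x$, one can compute in polynomial time an allocation with $\sum_iL_i\le\sum_ic_i(x_i)$ and with $L_i\le c_i(x_i)+\max\{c_{i,j}:x_{i,j}>0\}$ for every $i$. An empty maximum is taken to be zero.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\theta$ be the least value for which some fractional allocation $x$ has all loads at most $\theta$ and has $x_{i,j}=0$ whenever $c_{i,j}>\theta$. Then $\theta\le\opt$, and we can find $\theta$ and $x$ by solving one linear program for each distinct entry of $c$. The case $\theta=0$ is trivial, so scale the costs to make $\theta=1$. By Lemma~\ref{lem:anti}, find an involution $\rho$ with $\sum_ic_i(x_{\rho(i)})\le\mean$.

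Let $\kappa=0.18$. For each pair $a\ne b=\rho(a)$, we will redistribute $x_a+x_b$ between the two machines so that:
\begin{enumerate}[(i)]
\item their total load is at most $D:=c_a(x_b)+c_b(x_a)$;
\item on each of them, the load plus the largest size in use is at most $2+\kappa$.
\end{enumerate}
Fixed points of $\rho$ are left unchanged. Lemma~\ref{lem:ST} then gives an allocation with makespan at most $2+\kappa$ and total cost at most $\mean$, and Lemma~\ref{lem:mean} gives the payments.

If $D\ge2$, we change nothing. So let $D<2$. Regard $x_{a,j}$ and $x_{b,j}$ as the masses of divisible \emph{pieces}, owned by $a$ and $b$ respectively. Then $D$ is the cost of placing every piece on the machine that does not own it. Start by placing each piece on the cheaper of the two machines, breaking ties toward its owner. Now (i) holds and all sizes in use are at most $1$. If both loads are at most $1+\kappa$, we are done.

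Otherwise, say that the load of $b$ exceeds $1+\kappa$. Let $N$ be the pieces on $b$ that are owned by $a$. Let $H$ be the pieces on $b$ that are owned by $b$ and have size more than $1+2\kappa$ on $a$. Put $\nu=c_b(N)$ and $\lambda=c_b(H)$, so that $\nu\le c_a(N)\le1$ and $\lambda\le1$. Move pieces from $b$ to $a$ in two phases, stopping as soon as the load of $b$ equals $1+\kappa$:
\begin{enumerate}
\item move the pieces outside $H\cup N$ one at a time, splitting the last one if necessary;
\item move a common fraction $f$ of every piece in $N$.
\end{enumerate}
Since $\lambda\le1$, the load does reach $1+\kappa$.

During the first phase, no piece costs more than it contributes to $D$. The pieces in $H$ have total mass at least $\lambda$, and they save at least $2\kappa$ per unit of mass. So the total cost is at most $D-2\kappa\lambda$.

If the second phase is needed, then $\lambda+(1-f)\nu=1+\kappa$. Hence $\nu>\kappa$ and
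\[
f\nu=\nu+\lambda-1-\kappa\le\lambda(\nu-\kappa),
\]
where the inequality is $(1-\lambda)(\nu-\kappa-1)\le0$. The cost added in this phase is at most
\[
f(1-\nu)\le\lambda\cdot\frac{(\nu-\kappa)(1-\nu)}{\nu}\le2\kappa\lambda .
\]
The last step is equivalent to $\nu^2-(1-\kappa)\nu+\kappa\ge0$, which holds because $(1-\kappa)^2<4\kappa$. This proves (i).

Finally, machine $b$ has load $1+\kappa$ and sizes at most $1$. Machine $a$ has load at most $D-(1+\kappa)<1-\kappa$ and sizes at most $1+2\kappa$. This proves (ii).
\end{proof}

\section{Conclusion}

The optimal ratio of $3/2$ for proportional mechanisms survives the additional requirement of $1/3$-envy-freeability. Beyond that point, the optimal ratio is $1/(1-\alpha)$. Two gaps remain. With common payments and $\alpha<1/2$, we know only that the optimal ratio lies between $\max\{3/2+\alpha^2/240,\,1/(1-\alpha)\}$ and $2$. In polynomial time, our ratio of $2.18$ falls short of the ratio $2$ known without fairness constraints, and our mechanism gives no guarantee on envy. Is there a polynomial-time proportional $2$-approximation?

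\begin{thebibliography}{99}

\bibitem{BKV}
S.~Barman, S.~K. Krishnamurthy and R.~Vaish.
Finding fair and efficient allocations.
In \emph{Proceedings of EC}, 2018.

\bibitem{Ber}
D.~P. Bertsekas.
The auction algorithm: A distributed relaxation method for the assignment problem.
\emph{Annals of Operations Research}, 14, 1988.

\bibitem{BMS}
J.~Biburger, N.~Megow and G.~Shahkarami.
Online fair division under eligibility constraints.
arXiv:2610.08064, 2026.

\bibitem{BSV}
S.~Borst, G.~Shahkarami and R.~Vaish.
Fair division meets scheduling: Approximately envy-free interval scheduling.
arXiv:2608.15159, 2026.

\bibitem{CFFKO}
E.~Cohen, M.~Feldman, A.~Fiat, H.~Kaplan and S.~Olonetsky.
Envy-free makespan approximation.
In \emph{Proceedings of EC}, 2010. arXiv:0909.1072.

\bibitem{FGNP}
M.~Feldman, J.~Garg, V.~V. Narayan and T.~Ponitka.
Proportionally fair makespan approximation.
In \emph{Proceedings of AAAI}, 2025. Full version: arXiv:2412.08572.

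\bibitem{GMW}
M.~Gairing, B.~Monien and A.~Woclaw.
A faster combinatorial approximation algorithm for scheduling unrelated parallel machines.
\emph{Theoretical Computer Science}, 380, 2007.

\bibitem{HIMSZ}
J.~Hartline, S.~Ieong, A.~Mu'alem, M.~Schapira and A.~Zohar.
Multi-dimensional envy-free scheduling mechanisms.
Technical report, The Hebrew University of Jerusalem, 2008.

\bibitem{KC}
A.~S. Kelso and V.~P. Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50, 1982.

\bibitem{LST}
J.~K. Lenstra, D.~B. Shmoys and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Mathematical Programming}, 46, 1990.

\bibitem{ST}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62, 1993.

\end{thebibliography}

\end{document}
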